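\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,bm,esint,enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\Id}{\mathrm{Id}}

\title[A short proof of $C^{1,1}$ regularity for multiple membranes]{A short proof of $C^{1,1}$ regularity for the multiple membranes problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Wang and Zhou that stationary $C^{1,\alpha}$ solutions of the quasilinear multiple membranes problem are $C^{1,1}$, with a linear estimate. It uses the interior $W^{2,p}$ estimate for a single equation and one mean value identity, and needs no induction on the number of membranes.
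\end{abstract}

\maketitle

\section{Introduction}

In the \emph{multiple membranes problem}, which goes back to Vergara-Caffarelli \cite{VC}, several elastic sheets are pushed by external forces and may touch but not pass through one another. Second derivatives can jump where two sheets come apart, so $C^{1,1}$ is the best regularity one can expect.

For two membranes whose forces satisfy a nondegeneracy condition, Silvestre \cite{Sil} reached this regularity by a reduction to the obstacle problem. See \cite{CDS,CDV} for other two membranes problems.

For any number of membranes, Chipot and Vergara-Caffarelli \cite{CV} proved $W^{2,p}$ regularity in the linear case, and operators of $p$-Laplacian type were studied in \cite{ARS}. For the Laplacian, Lindgren and Razani \cite{LR} showed that the gaps between membranes grow at most quadratically, and Savin and Yu \cite{SY} proved the $C^{1,1}$ estimate by induction on the number of membranes. They use that the sum of the membranes solves a Poisson equation, a fact with no exact quasilinear analogue. The quasilinear estimate, for stationary solutions and arbitrary forces, is due to Wang and Zhou \cite{WZ}. Their proof combines Harnack and Schauder estimates, a covering argument and two Campanato iterations with repeated inductions on the number of membranes.

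Here we prove their theorem by differentiating a mollified Hessian with respect to the radius of mollification.

\subsection{Notations and main results}
Write $B_r=B_r(0)\subset\R^n$ and $\bm U_2=B_2\times\R\times B_1$. Fix $\alpha\in(0,1)$ and $0<\lambda<1<\Lambda$. We consider
\[
 \Q u=-\dv\sA(x,u,Du)+\sB(x,u,Du),
\]
where $\sA(x,z,\bm p)\in\R^n$ is of class $C^3$ and $\sB(x,z,\bm p)\in\R$ is of class $C^2$ on $\R^n\times\R\times\R^n$, and
\begin{gather}
 \lambda|\xi|^2\le \partial_{\bm p}\sA\,\xi\cdot\xi\le\Lambda|\xi|^2
   \quad\text{on }\bm U_2,\text{ for all }\xi\in\R^n;\label{eq:ell}\\
 \|\sA\|_{C^3(\bm U_2)}+\|\sB\|_{C^2(\bm U_2)}\le\Lambda;\label{eq:norm}\\
 \sA(x,0,0)=0,\qquad \sB(x,0,0)=0.\label{eq:zero}
\end{gather}
We say that $\Q$ is \emph{elliptic along} $u$ if $\partial_{\bm p}\sA(x,u(x),Du(x))$ is positive definite for every $x\in B_1$. By \eqref{eq:ell}, this is automatic when $|Du|\le1$.

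Let $u_1\le\dots\le u_m$ be $C^1$ functions on $B_1$, and put $u_0=-\infty$, $u_{m+1}=+\infty$. Given forces $g_1,\dots,g_m$ and $\kappa>0$, the hypotheses of \cite{WZ} are the following, both in the weak sense.
\begin{enumerate}[(I)]
\item \emph{Subsystem condition.} If $1\le m_1\le m_2\le m$, and $u_{m_1-1}<u_{m_1}$ and $u_{m_2}<u_{m_2+1}$ throughout an open set $U\subset B_1$, then
\[
 \sum_{j=m_1}^{m_2}(\Q u_j+g_j)=0\quad\text{in }U.
\]
\item \emph{$\kappa$-condition.} $-\kappa\le\Q u_j\le\kappa$ in $B_1$ for every $j$.
\end{enumerate}
The equation $\sum_{j=1}^m(\Q u_j+g_j)=0$ in $B_1$ is the case $m_1=1$, $m_2=m$ of (I).

\begin{theorem}\label{thm:main}
Assume \eqref{eq:ell}--\eqref{eq:zero}, and let $g_1,\dots,g_m\in C^\alpha_{loc}(B_1)$. Let $u_1\le\dots\le u_m$ be functions in $C^{1,\alpha}_{loc}(B_1)$, along which $\Q$ is elliptic, that satisfy \emph{(I)} and \emph{(II)}. Then $u_j\in C^{1,1}_{loc}(B_1)$ for every $j$. If in addition $\|u_j\|_{C^{1,\alpha}(B_1)}\le1$ for every $j$, then
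\begin{equation}\label{eq:main}
 \sum_{j=1}^m\|u_j\|_{C^{1,1}(B_{1/2})}
 \le C\sum_{j=1}^m\Big(\|u_j\|_{C^{1,\alpha}(B_1)}+\|g_j\|_{C^\alpha(B_1)}+\kappa\Big),
\end{equation}
where $C=C(n,m,\Lambda,\lambda,\alpha)$.
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item The main theorem of \cite{WZ} has $g_j\in C^1$, and its estimate has $\|g_j\|_{C^1}$ on the right and assumes also $\kappa\le1$ and $\|g_j\|_{C^1}\le1$. It follows from Theorem \ref{thm:main}, since $\|g_j\|_{C^\alpha(B_1)}\le C\|g_j\|_{C^1(B_1)}$.
\item Ellipticity along the graphs is implicit in \cite{WZ}, where $|Du_j|\le1$ is a standing assumption of the proof \cite[(2.1)]{WZ}. It cannot be dropped, because \eqref{eq:ell} says nothing about large slopes. If $m=1$, $\sB=0$, $g_1=0$ and $\sA$ vanishes for $|\bm p|\ge2$, then $5x_1+|x_1|^{1+\alpha}$ satisfies (I) and (II).
\end{enumerate}
\end{remark}

\subsection{Background from the isotopy minimizing problem}
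In the geometric application, $\Q$ is the Euler--Lagrange operator of area, and $g_j=(-1)^jh(x,u_j)$ for a prescribing function $h$. Condition (I) comes from stationarity for the prescribed mean curvature functional, and (II) from a bound on the first variation of each sheet; see \cite[\S1.2]{WZ}. In this form the theorem is used by Sarnataro and Stryker \cite{SS} for minimizers in an isotopy class, and by Wang and Zhou \cite{WZ4} in their construction of four minimal spheres.

\subsection{Idea of the proof}
Fix one sheet $u_j$ and one point $x$, and let $H_i(r)$ be the Hessian of $u_i$ at $x$, mollified at scale $r$ by a kernel adapted to the coefficients of $u_j$ at $x$. We want to bound $H_j(r)$ as $r\to0$. Let $I(r)$ be the group of sheets joined to $u_j$ by a chain of contacts inside $B_r(x)$. Three facts suffice.
\begin{itemize}
\item The $H_i(r)$ with $i\in I(r)$ differ by bounded amounts, because the gap between two touching sheets grows at most quadratically.
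\item While $I(r)$ stays the same, the mean of these $H_i(r)$ has derivative $O(r^{\alpha/2-1})$, by the subsystem condition. This is integrable at $r=0$.
\item The group $I(r)$ is monotone in $r$, so it changes at most $m-1$ times.
\end{itemize}
Thus $H_j$ has bounded oscillation on each of at most $m$ intervals that fill out the range of radii.

Playing the average of the sheets against the quadratic growth of the gaps is the idea of \cite{SY} and \cite{WZ}, and the groups $I(r)$ are the connected components of \cite{WZ}. Following an averaged Hessian through the scales is the method of Andersson, Lindgren and Shahgholian \cite{ALS} for the no-sign obstacle problem. Our formula for its derivative is a mollified version of one of Indrei, Minne and Nurbekyan \cite[\S2]{IMN}. The simplification comes from combining these ideas at a single point, with a single frozen operator, after first using (II) to put each sheet in $W^{2,p}$.

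\subsection{Outline}
Section \ref{sec:prelim} rewrites the equations in non-divergence form and proves the mean value identity. Section \ref{sec:height} compares sheets in the same component, and Section \ref{sec:hessian} proves Theorem \ref{thm:main}. The appendix records the textbook regularity theory for one equation that we use.

\section{Preliminary}\label{sec:prelim}

We write $a:M=\sum_{k,l}a^{kl}M_{kl}$ for matrices, $[\,\cdot\,]_\alpha$ for the H\"older seminorm on $B_1$, and $\fint$ for an average.

\subsection{The equations in non-divergence form}
We first isolate the properties of the sheets that the proof needs.

\begin{definition}
Let $u_1\le\dots\le u_m$ be functions in $C^1(B_1)\cap W^{2,2}_{loc}(B_1)$. A \emph{component} in a ball $B\subset B_1$ is a maximal set $I$ of consecutive indices such that, whenever $i,i+1\in I$, the functions $u_i$ and $u_{i+1}$ agree at some point of $B$.

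We call $\{u_j\}$ a \emph{linear system with constants} $(\lambda,K,N)$ if there are symmetric matrix fields $a_j$ and functions $f_j$ on $B_1$ such that:
\begin{enumerate}
\item[(L1)] $\lambda\,\Id\le a_j\le K\,\Id$, $[a_j]_\alpha\le K$, and $a_j=a_{j+1}$ on $\{u_j=u_{j+1}\}$;
\item[(L2)] $|u_j|\le N$, $[f_j]_\alpha\le N$, and $|a_j:D^2u_j|\le N$ a.e.;
\item[(L3)] $\sum_{i\in I}a_i:D^2u_i=\sum_{i\in I}f_i$ a.e.\ in $B$, for every ball $B\subset B_1$ and every component $I$ in $B$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:linear}
Let $\{u_j\}$ be as in Theorem \ref{thm:main}.
\begin{enumerate}[\rm(a)]
\item If $\overline{B_\delta(x_0)}\subset B_1$, then $\{u_j(x_0+\delta\,\cdot\,)\}$ is a linear system with some positive constants.
\item If $\|u_j\|_{C^{1,\alpha}(B_1)}\le1$ for all $j$, then $\{u_j\}$ is a linear system with constants $(\lambda,K,N)$, where $K=K(n,\Lambda)$ and $N$ is $K$ times the sum on the right of \eqref{eq:main}.
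\end{enumerate}
\end{lemma}

\begin{proof}
By (II), the distribution $\Q u_j$ is a function bounded by $\kappa$. Hence $u_j\in W^{2,2}_{loc}(B_1)$ by Lemma \ref{lem:W22}, and the chain rule gives
\[
 \Q u_j=-a_j:D^2u_j+b(x,u_j,Du_j)\quad\text{a.e.},
\]
where $a_j(x)$ is the symmetric part of $\partial_{\bm p}\sA(x,u_j,Du_j)$ and
\[
 b(x,z,\bm p)=\sB-\sum_k\partial_{x_k}\sA^k-\partial_z\sA\cdot\bm p .
\]
Put $f_j=b(x,u_j,Du_j)+g_j$. Then (I) gives (L3), and (II) gives
\[
 |a_j:D^2u_j|\le|b(x,u_j,Du_j)|+\kappa.
\]
At a point where $u_j=u_{j+1}$, the function $u_{j+1}-u_j$ has a minimum. So $Du_j=Du_{j+1}$ there, and therefore $a_j=a_{j+1}$.

On $\overline{B_\delta(x_0)}$, the $a_j$ and $f_j$ are $C^\alpha$ and the $a_j$ are uniformly positive definite. This proves (a), with the data $a_j(x_0+\delta\,\cdot\,)$ and $\delta^2f_j(x_0+\delta\,\cdot\,)$.

In case (b), the points $(x,tu_j,tDu_j)$ with $0\le t\le1$ lie in the closure of the convex set $\bm U_2$. So \eqref{eq:ell} and \eqref{eq:norm} give (L1). By \eqref{eq:zero} we have $b(x,0,0)=0$, whence
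\[
 b(x,u_j,Du_j)=\Big(\int_0^1\partial_{(z,\bm p)}b\,(x,tu_j,tDu_j)\,dt\Big)\cdot(u_j,Du_j).
\]
Since $\|b\|_{C^2(\bm U_2)}\le C(n,\Lambda)$, the first factor has $C^\alpha$ norm at most $C(n,\Lambda)$. Thus $\|b(x,u_j,Du_j)\|_{C^\alpha(B_1)}\le C(n,\Lambda)\|u_j\|_{C^{1,\alpha}(B_1)}$, and (L2) follows.
\end{proof}

Until the end of the proof of Proposition \ref{prop:hessian}, $\{u_j\}$ is a linear system with constants $(\lambda,K,N)$, and $C$ denotes constants depending only on $n,m,\lambda,K,\alpha$. Theorem \ref{thm:CZ} with $p=2n/\alpha$ gives $\|D^2u_j\|_{L^p(B_{3/4})}\le CN$. By H\"older's inequality,
\begin{equation}\label{eq:crude}
 \fint_{B_r(x)}|D^2u_j|\le CNr^{-\alpha/2}\qquad\text{whenever }B_r(x)\subset B_{3/4}.
\end{equation}

\subsection{A mean value identity}
Let $a$ be a constant symmetric matrix with $\lambda\,\Id\le a\le K\,\Id$. The \emph{kernels of} $a$ are
\[
 \rho=c\,q^3,\qquad \psi=\frac{c}{8K}\,q^4,\qquad\text{where } q(y)=(1-K\,a^{-1}y\cdot y)_+
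\]
and $c$ is chosen so that $\int\rho=1$. The function $q$ vanishes outside $B_1$, and $\frac12\le q\le1$ on $B_\theta$, where $\theta=\sqrt{\lambda/(2K)}$. Consequently
\begin{equation}\label{eq:kernel}
 \|\rho\|_{C^2}+\|\psi\|_{C^2}\le C,\qquad \rho\ge0,\qquad \rho\ge C^{-1}\text{ on }B_\theta .
\end{equation}
Put $\rho_r=r^{-n}\rho(\cdot/r)$ and $\psi_r=r^{-n}\psi(\cdot/r)$.

\begin{lemma}\label{lem:mean}
Let $v\in W^{2,1}_{loc}(B_1)$, $\overline{B_r(x)}\subset B_1$ and $\mu\in\R$. Then
\begin{align}
 \big|(\rho_r*D^2v)(x)\big|&\le Cr^{-2}\fint_{B_r(x)}|v|,\label{eq:m0}\\
 \Big|\frac{d}{dr}(\rho_r*v)(x)\Big|&\le Cr\fint_{B_r(x)}|a:D^2v|,\label{eq:m1}\\
 \Big|\frac{d}{dr}(\rho_r*D^2v)(x)\Big|&\le Cr^{-1}\fint_{B_r(x)}|a:D^2v-\mu|.\label{eq:m2}
\end{align}
\end{lemma}

\begin{proof}
The first bound follows from $\rho_r*D^2v=D^2\rho_r*v$. Next, $aD\psi=-\rho\,y$, so $a:D^2\psi=-(n\rho+y\cdot D\rho)$. After scaling, this is the identity
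\[
 \partial_r\rho_r=r\,a:D^2\psi_r .
\]
Moving derivatives across the convolution, we obtain at $x$
\[
 \frac{d}{dr}(\rho_r*v)=r\,\psi_r*(a:D^2v),\qquad
 \frac{d}{dr}(\rho_r*D^2v)=r\,D^2\psi_r*(a:D^2v-\mu).
\]
The constant $\mu$ may be inserted because $\int D^2\psi_r=0$. Since $|\psi_r|\le Cr^{-n}$ and $|D^2\psi_r|\le Cr^{-n-2}$, these formulas give \eqref{eq:m1} and \eqref{eq:m2}.
\end{proof}

\section{Estimates for the height differences}\label{sec:height}

We now show that sheets in the same component are close, and so are their coefficients. Let $r_0=\theta/12$.

\begin{lemma}\label{lem:gap}
Let $x\in B_{1/2}$ and $0<r\le r_0$. If $i$ and $j$ belong to the same component in $B_r(x)$, then
\[
 \sup_{B_r(x)}|a_i-a_j(x)|\le Cr^\alpha
 \qquad\text{and}\qquad
 \fint_{B_r(x)}|u_i-u_j|\le CNr^2 .
\]
\end{lemma}

\begin{proof}
Suppose that $u_k(x^*)=u_{k+1}(x^*)$ for some $x^*\in B_r(x)$, and put $w=u_{k+1}-u_k\ge0$. By (L1), $a_k(x^*)=a_{k+1}(x^*)$; call this matrix $a$. In particular $|a_{k+1}-a_k|\le Cr^\alpha$ on $B_r(x)$.

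Let $s=2r/\theta$, so that $B_r(x)\subset B_{\theta s}(x^*)$ and $B_s(x^*)\subset B_{3/4}$. For $l\in\{k,k+1\}$ and $0<t\le s$, it follows from (L1), (L2) and \eqref{eq:crude} that
\[
 \fint_{B_t(x^*)}|a:D^2u_l|
 \le\fint_{B_t(x^*)}|a_l:D^2u_l|+Ct^\alpha\fint_{B_t(x^*)}|D^2u_l|\le CN .
\]
With the kernels of $a$, \eqref{eq:m1} therefore gives $|\frac{d}{dt}(\rho_t*w)(x^*)|\le CNt$. Also $(\rho_t*w)(x^*)\to w(x^*)=0$ as $t\to0$. Integrating in $t$, and using $w\ge0$ and the lower bound in \eqref{eq:kernel}, we find
\[
 \fint_{B_r(x)}w\le C(\rho_s*w)(x^*)\le CNs^2\le CNr^2 .
\]
Now sum the bounds for $a_{k+1}-a_k$ and $u_{k+1}-u_k$ over the consecutive pairs between $i$ and $j$, and use $|a_j-a_j(x)|\le Kr^\alpha$ on $B_r(x)$.
\end{proof}

\section{The bound for the Hessian}\label{sec:hessian}

This section carries out the three steps described in the introduction.

\begin{proposition}\label{prop:hessian}
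A linear system with constants $(\lambda,K,N)$ satisfies $|D^2u_j|\le CN$ a.e.\ in $B_{1/2}$ for every $j$, where $C=C(n,m,\lambda,K,\alpha)$.
\end{proposition}

\begin{proof}
Fix $j$ and a Lebesgue point $x\in B_{1/2}$ of $D^2u_j$. We use the kernels of $a=a_j(x)$ throughout. For $0<r\le r_0$, an index $i$ and a nonempty set of indices $I$, put
\[
 H_i(r)=(\rho_r*D^2u_i)(x),\qquad H_I(r)=\frac1{|I|}\sum_{i\in I}H_i(r).
\]
These are $C^1$ functions of $r$, and $H_j$ extends continuously to $[0,r_0]$ with $H_j(0)=D^2u_j(x)$. Let $I(r)$ be the component in $B_r(x)$ that contains $j$.

\medskip\noindent\emph{Step 1: $H_j$ is close to the mean over its component.}
Apply \eqref{eq:m0} to $u_j-u_i$ for each $i\in I(r)$. By Lemma \ref{lem:gap},
\begin{equation}\label{eq:close}
 |H_j(r)-H_I(r)|\le CN\qquad\text{if }I=I(r).
\end{equation}

\medskip\noindent\emph{Step 2: The mean varies slowly.}
Fix $r$ and let $I=I(r)$. Put $\varphi=|I|^{-1}\sum_{i\in I}u_i$ and $\mu=|I|^{-1}\sum_{i\in I}f_i(x)$. By (L3),
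\[
 a:D^2\varphi-\mu=\frac1{|I|}\sum_{i\in I}\Big((a-a_i):D^2u_i+f_i-f_i(x)\Big)\quad\text{a.e.\ in }B_r(x).
\]
On this ball $|a-a_i|\le Cr^\alpha$ by Lemma \ref{lem:gap}, and $|f_i-f_i(x)|\le Nr^\alpha$ by (L2). So \eqref{eq:crude} gives $\fint_{B_r(x)}|a:D^2\varphi-\mu|\le CNr^{\alpha/2}$. By \eqref{eq:m2},
\begin{equation}\label{eq:slow}
 |H_I'(r)|\le CNr^{\alpha/2-1}\qquad\text{if }I=I(r),
\end{equation}
where the derivative is taken with the set $I$ held fixed.

\medskip\noindent\emph{Step 3: Summing over the changes of component.}
The nonempty set $I(r)\subset\{1,\dots,m\}$ can only grow with $r$. Hence there are radii $0=t_0<t_1<\dots<t_k=r_0$, with $k\le m$, such that $I(r)$ is constant on each interval $(t_{l-1},t_l)$. If $s<t$ lie in one such interval, and $I$ is the value of $I(r)$ there, then \eqref{eq:close} and \eqref{eq:slow} give
\[
 |H_j(t)-H_j(s)|\le|H_j(t)-H_I(t)|+\int_s^t|H_I'(r)|\,dr+|H_I(s)-H_j(s)|\le CN .
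\]
By continuity, $|H_j(t_l)-H_j(t_{l-1})|\le CN$ for every $l$. Finally, $|H_j(r_0)|\le CN$ by \eqref{eq:m0} and (L2). Therefore
\[
 |D^2u_j(x)|=|H_j(0)|\le|H_j(r_0)|+\sum_{l=1}^k|H_j(t_l)-H_j(t_{l-1})|\le CN .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
On a ball, an a.e.\ bound for the weak Hessian is a Lipschitz bound for the gradient. So Proposition \ref{prop:hessian} and Lemma \ref{lem:linear}(a) show that $u_j\in C^{1,1}(B_{\delta/2}(x_0))$ whenever $\overline{B_\delta(x_0)}\subset B_1$. If $\|u_j\|_{C^{1,\alpha}(B_1)}\le1$ for all $j$, then Proposition \ref{prop:hessian} and Lemma \ref{lem:linear}(b) give \eqref{eq:main}.
\end{proof}

\appendix
\section{Interior regularity for a single equation}

Both statements below are classical and concern one function only. The first is Nirenberg's difference quotient argument, which we include for completeness.

\begin{lemma}\label{lem:W22}
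If $u\in C^1(B_1)$, $\Q$ is elliptic along $u$, and $\Q u\in L^\infty(B_1)$, then $u\in W^{2,2}_{loc}(B_1)$.
\end{lemma}

\begin{proof}
The field $V=\sA(x,u,Du)$ has weak divergence $F=\sB(x,u,Du)-\Q u\in L^\infty_{loc}(B_1)$. Fix $\zeta\in C_c^\infty(B_1)$ and a unit vector $e$, and write $v^\tau=(v(\cdot+\tau e)-v)/\tau$. Integrating the derivative of $\sA$ along the segment between the values of $(x,u,Du)$ at $x$ and at $x+\tau e$, we get
\[
 V^\tau=M_\tau Du^\tau+W_\tau ,
\]
where $M_\tau$ and $W_\tau$ are the averages over the segment of $\partial_{\bm p}\sA$ and of $\partial_x\sA\,e+u^\tau\partial_z\sA$. On the support of $\zeta$ and for small $|\tau|$, continuity of $Du$ shows that $u^\tau$, $M_\tau$ and $W_\tau$ are bounded and that $M_\tau$ is positive definite, all uniformly in $x$ and $\tau$. Testing $\dv V=F$ with $(\zeta^2u^\tau)^{-\tau}$ gives
\[
 \int(M_\tau Du^\tau+W_\tau)\cdot D(\zeta^2u^\tau)=\int F\,(\zeta^2u^\tau)^{-\tau}\le C\|D(\zeta^2u^\tau)\|_{L^2}.
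\]
Hence $\|\zeta Du^\tau\|_{L^2}^2\le C(1+\|\zeta Du^\tau\|_{L^2})$, with $C$ independent of $\tau$. The difference quotients of $Du$ are thus locally bounded in $L^2$, which proves the lemma.
\end{proof}

\begin{theorem}[{\cite[Theorem 9.11 and Lemma 9.16]{GT}}]\label{thm:CZ}
Let $a$ be a symmetric matrix field on $B_1$ with $\lambda\,\Id\le a\le K\,\Id$ and $[a]_\alpha\le K$, and let $2\le p<\infty$. If $v\in W^{2,2}_{loc}(B_1)$, and $v$ and $a:D^2v$ are bounded, then $v\in W^{2,p}_{loc}(B_1)$ and
\[
 \|D^2v\|_{L^p(B_{3/4})}\le C(n,p,\lambda,K,\alpha)\big(\|v\|_{L^\infty(B_1)}+\|a:D^2v\|_{L^\infty(B_1)}\big).
\]
\end{theorem}

\end{document}
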